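\documentclass[12pt,oneside]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\cone}[1]{\mathcal{C}(#1)}
\newcommand{\rid}{/\!\!/}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Lie}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\aut}[1]{\mathrm{Lck}(#1)}
\newcommand{\Id}{\mathrm{Id}}

\numberwithin{equation}{section}

\newtheorem{te}{Theorem}[section]
\newtheorem{pr}[te]{Proposition}

\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\newtheorem{re}[te]{Remark}
\newtheorem{ex}[te]{Example}

\newenvironment{D}[1][]{\noindent{\em Proof#1: }}%
{\nopagebreak\hfill$\blacksquare$\par\medskip}

\begin{document}

\title[Vaisman reduction along the Lee field]
{Reduction of Vaisman structures\\ by differentiation along the Lee field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Gini, Ornea, Parton and
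Piccinni that compact Vaisman manifolds remain Vaisman under locally
conformal K\"ahler reduction. Two functions obstruct the descent of the Lee
field to the quotient. Each is a constant multiple of its own derivative
along that field, so it vanishes at its extrema, hence everywhere. The proof
uses no covering spaces, no Sasakian geometry and no Gauduchon metrics, and
it holds in every rank. We also show that compactness can be replaced by
non-exactness of the Lee form, and we recover the equivalence with Sasakian
reduction.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The quotient construction of Marsden and Weinstein was carried over to
locally conformal symplectic manifolds in \cite{HR}, and to locally conformal
K\"ahler manifolds in \cite{GOP}. The second paper shows that a compact
Vaisman manifold has a Vaisman quotient when the group comes from Sasakian
automorphisms of the base of a covering cone. Gini, Ornea, Parton and
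Piccinni then removed this assumption on the group. Their main result
\cite{GOPP} is the subject of the present paper.

\smallskip

\noindent{\bf Theorem.}
{\em Let $M$ be a compact Vaisman manifold and $G$ a connected twisted
Hamiltonian group of conformal biholomorphisms of $M$, with momentum map
$\mu$. Assume that $0$ is a regular value of $\mu$ and that $G$ acts freely
and properly on $\mu^{-1}(0)\neq\emptyset$. Then the locally conformal
K\"ahler manifold $M\rid G=\mu^{-1}(0)/G$ is Vaisman.}

\smallskip

The proof in \cite{GOPP} has three stages. The Structure Theorem of
\cite{OV03} provides a covering of $M$ by a cone with compact base; the
homotheties of this cone are classified by means of its metric completion;
and the conclusion is drawn from Sasakian reduction, through \cite{GOP}. It
was later found that the Structure Theorem requires the Lee class to have
rank one, which is not automatic \cite{OV16}. The corresponding statement in
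\cite[Theorem~35.12]{OV24} is made in rank one.

A shorter proof, valid in any rank, can be assembled from more recent work,
and it is the simplest one we know of. A Vaisman metric is a Gauduchon
metric, so the uniqueness theorem of \cite{Gau} makes the action isometric.
(Pilca \cite[Section~4]{Pil} obtains this on complete manifolds from the
homotheties of cones.) Next, the formula expressing the fundamental form as
the twisted differential of the anti-Lee form produces an explicit momentum
map, and the injectivity of the twisted differential on functions identifies
it with $\mu$; see \cite[Section~3]{BGP} and \cite{Pil}. Finally one passes
to the quotient, either on the cone as in \cite{GOP} or on $M$ itself, as
Stanciu does in \cite[Section~4]{Sta}.

We keep the passage to the quotient, which is standard, and replace all that
precedes it by two identities. If $\omega$ is the Lee form, $B$ the unit Lee
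field and $X$ a fundamental field, then
\[
u=\omega(X)\ \text{ satisfies }\ u=2B(u),\qquad
v=B(\mu^X)\ \text{ satisfies }\ v=B(v).
\]
Both functions therefore vanish at their maxima and minima, hence everywhere.
This is the only global argument in the proof. It shows that $B$ is
orthogonal to the orbits and tangent to $\mu^{-1}(0)$, and that the action is
isometric.

The first identity has a precedent. Moroianu and Ornea
\cite[proof of Theorem~3.1]{MO} start from the fact that the conformal factor
of a conformal field $X$ is $2B(g(X,B))$ when $B$ is a parallel unit field,
and go on with an integral formula. The observation made here is that for a
twisted Hamiltonian field the conformal factor is $g(X,B)$ itself, so nothing
more is needed. A related computation appears in \cite[Section~4]{Pil}, after
$[B,X]=0$ has been deduced from the geometry of the cone.

\smallskip

The paper is arranged in the following way. Section~\ref{setting} contains
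the definitions and two known formulas, with their proofs.
Section~\ref{reduction} proves the Theorem, the main step being
{\bf Proposition~\ref{key}}. The last two Sections are complements, on which
that proof does not depend. In Section~\ref{noncompact} the Theorem is
extended to all Vaisman manifolds with non-exact Lee form, complete or not
({\bf Theorem~\ref{strict}}). In Section~\ref{sasakian} we derive the
description of the quotient by Sasakian reduction given in \cite{GOPP}
({\bf Theorem~\ref{sasred}}).

\section{Vaisman manifolds and twisted Hamiltonian actions}\label{setting}

Throughout, $(M,J)$ is a connected complex manifold of complex dimension at
least two. A Hermitian metric $g$, with fundamental form
$\Omega=g(J\cdot,\cdot)$ and Levi-Civita connection $\nabla$, is locally
conformal K\"ahler if
\[
d\Omega=\omega\wedge\Omega,\qquad d\omega=0 .
\]
The $1$-form $\omega$ is the {\em Lee form}, and its dual vector field $B$ is
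the {\em Lee field}. We write $\aut{M}$ for the group of biholomorphisms
preserving the conformal class $[g]$.

\begin{de}
The manifold $(M,[g],J)$ is {\em Vaisman} if some metric in $[g]$ has a
non-zero parallel Lee form.
\end{de}

From now on $g$ is such a metric, multiplied by a constant so that
\[
\nabla B=0,\qquad g(B,B)=1 .
\]
Where $\omega=df$, the metric $e^{-f}g$ is K\"ahler. By the formula for a
conformal change, its Levi-Civita connection is
\begin{equation}\label{weyl}
D_YV=\nabla_YV-\tfrac12\bigl(\omega(Y)V+\omega(V)Y-g(Y,V)B\bigr).
\end{equation}
In particular $\nabla_B=D_B+\frac12\Id$ on vector fields. Since $DJ=0$, we
get the first of the two formulas:
\begin{equation}\label{J}
\nabla_BJ=0 .
\end{equation}

We take the description of actions and quotients from \cite{GOP}; it is
restated in \cite[Section~3]{GOPP} in terms of K\"ahler coverings. Elements
of a Lie algebra are identified with their fundamental fields.

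\begin{de}
A connected Lie subgroup $G\subset\aut{M}$, with Lie algebra $\g$, is
{\em twisted Hamiltonian} if there is a {\em momentum map}
$\mu\colon M\to\g^*$, whose components $\mu^X=\langle\mu,X\rangle$ satisfy
\begin{equation}\label{mom}
i_X\Omega=d\mu^X-\mu^X\omega,\qquad X\in\g .
\end{equation}
\end{de}

In \cite{GOP} the map $X\mapsto\mu^X$ is also required to preserve brackets.
This is automatic when $\omega$ is not exact, and its role is to make
$N=\mu^{-1}(0)$ invariant under $G$. A conformal change of $g$ multiplies
$\mu$ by the conformal factor, so $N$ does not depend on our choice of
metric.

Equation \eqref{mom} gives $d\,i_X\Omega=\omega\wedge i_X\Omega$, so that
\[
\Lie_X\Omega=\omega\wedge i_X\Omega+i_X(\omega\wedge\Omega)
=\omega(X)\,\Omega .
\]
As $X$ preserves $J$, we get the second formula:
\begin{equation}\label{conf}
\Lie_Xg=\omega(X)\,g .
\end{equation}

\begin{de}\label{defred}
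Suppose that $N$ is non-empty, that $0$ is a regular value of $\mu$, and that
$G$ acts freely and properly on $N$. Let $\pi\colon N\to N/G$ be the
projection and $E\subset TN$ the orthogonal complement of the orbits, which
is $J$-invariant. The {\em reduction} $M\rid G$ is the manifold $N/G$, with
the complex structure and the conformal class for which every
$\pi_*\colon E_x\to T_{\pi(x)}(N/G)$ is complex linear and conformal.
\end{de}

That these structures are well defined is the Reduction Theorem of
\cite{GOP} (Theorem~4.1 in the arXiv version). It holds for arbitrary locally
conformal K\"ahler manifolds, and we use it only to give a meaning to
$M\rid G$.

\section{The Lee field and reduction}\label{reduction}

To project $B$ to the quotient we need it to be orthogonal to the orbits,
invariant, and tangent to $N$. The following Proposition gives the three
properties in this order.

\begin{pr}\label{key}
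Let $G$ be twisted Hamiltonian on a compact Vaisman manifold. Then every
$X\in\g$ is a Killing field of $g$, and
\[
\omega(X)=0,\qquad [B,X]=0,\qquad B(\mu^X)=0 .
\]
\end{pr}

\begin{D}
Put $u=\omega(X)=g(X,B)$ and evaluate \eqref{conf} on the pair $(B,B)$:
\[
u=2g(\nabla_BX,B)=2B(u).
\]
Thus $u$ vanishes at its maximum and at its minimum, and $u=0$. By
\eqref{conf} the field $X$ is Killing. Hence, for every vector $Y$,
\[
g(\nabla_BX,Y)=-g(\nabla_YX,B)=-Y(u)=0 ,
\]
that is, $[B,X]=\nabla_BX=0$.

Now put $v=B(\mu^X)$ and evaluate \eqref{mom} on $B$:
\begin{equation}\label{v}
v-\mu^X=g(JX,B).
\end{equation}
The right hand side is constant along $B$, because $\nabla_B$ annihilates
$X$, $B$ and, by \eqref{J}, also $J$. Therefore $v=B(v)$. So $v$ too vanishes
at its maximum and at its minimum, and $v=0$.
\end{D}

\begin{D}[ of the Theorem]
Since $G$ is connected, by Proposition~\ref{key} it preserves $g$ and $B$.
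Let $\bar g$ be the metric on $N/G$ for which $\pi$ is a Riemannian
submersion. It lies in the conformal class of Definition~\ref{defred}; call
$\bar\Omega$ its fundamental form and $\bar\nabla$ its Levi-Civita
connection.

Along $N$ the field $B$ is a section of $E$, because $B(\mu^X)=0$ and
$g(B,X)=0$ for all $X\in\g$. So it is the horizontal lift of a unit field
$\bar B$ on $N/G$. By the usual formulas for the connection of a submanifold
and of a Riemannian submersion \cite{ON}, for $Y\in E$ we have
\[
\bar\nabla_{\pi_*Y}\bar B=\pi_*\bigl((\nabla_YB)^E\bigr)=0 ,
\]
where the superscript denotes orthogonal projection on $E$. Thus
$\bar\omega=\bar g(\bar B,\cdot)$ is a parallel form of length one.

It remains to see that $\bar\omega$ is the Lee form of $\bar g$. On $N$ we
have
\[
\pi^*\bar\omega=\omega|_{TN},\qquad \pi^*\bar\Omega=\Omega|_{TN} .
\]
Indeed these equalities hold on $E$ by construction, and contraction with
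$X\in\g$ annihilates both sides, since $\omega(X)=0$ and since $i_X\Omega$
vanishes on $TN$ by \eqref{mom}. As $\pi^*$ is injective, restricting
$d\Omega=\omega\wedge\Omega$ to $N$ gives
$d\bar\Omega=\bar\omega\wedge\bar\Omega$.
\end{D}

\begin{re}
If $M\rid G$ is a complex curve, the last equation does not determine
$\bar\omega$. The Lee form of the quotient is then understood to be the one
induced by $\omega$, in agreement with Theorem~\ref{sasred} below.
\end{re}

\begin{re}
Putting $v=0$ in \eqref{v} we find
\begin{equation}\label{formula}
\mu^X=\Omega(B,X).
\end{equation}
This is the expression of the momentum map known from \cite{Pil,BGP}. Here it
is a consequence of the proof.
\end{re}

\section{Vaisman automorphisms and non-compact reduction}\label{noncompact}

On a compact Vaisman manifold the Lee form is not exact, because it has no
zeros. We now show that this property alone is sufficient. In place of the
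argument with extrema we use a standard fact, see \cite[Section~2]{GOP}:
\begin{equation}\label{inj}
\text{if $\omega$ is not exact and $dw=w\,\omega$, then $w=0$.}
\end{equation}
Indeed, along any curve $w$ solves a linear differential equation, so it
vanishes everywhere or nowhere. In the second case $\omega=d\log|w|$.

The next proof exploits the classical description of cones by a vector field
whose covariant derivative is the identity, for which see \cite{GR}.

\begin{pr}\label{rigid}
Let $M$ be a Vaisman manifold with non-exact Lee form. Then every
$F\in\aut{M}$ preserves $B$ and $g$.
\end{pr}

\begin{D}
The local K\"ahler metrics in $[g]$ are unique up to constant factors, so $F$
preserves the connection $D$. By \eqref{weyl} we have $DB=-\frac12\Id$, hence
$P=F_*B-B$ is $D$-parallel. Since $Dg=\omega\otimes g$, the function
$w=g(P,P)$ satisfies $dw=w\,\omega$, and $P=0$ by \eqref{inj}. Finally, a
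conformal map preserving a unit vector field is an isometry.
\end{D}

\begin{te}\label{strict}
Proposition~\ref{key} and the Theorem of the Introduction hold for every
Vaisman manifold with non-exact Lee form.
\end{te}

\begin{D}
By Proposition~\ref{rigid}, each $X\in\g$ is Killing and commutes with $B$.
Then $\omega(X)=0$ by \eqref{conf}. As $B$ is parallel, $\Lie_B=\nabla_B$ on
all tensors, so \eqref{J} shows that $B$ preserves $g$, $J$, $\Omega$ and
$\omega$. Applying $\Lie_B$ to \eqref{mom} we obtain $dv=v\,\omega$ for
$v=B(\mu^X)$, and $v=0$ by \eqref{inj}. These are the conclusions of
Proposition~\ref{key}, and the proof of the Theorem makes no other use of
compactness.
\end{D}

\begin{ex}
The hypothesis on $\omega$ cannot be dropped, even for isometric actions on
complete manifolds. On $\C^n\setminus0$, the flat metric multiplied by
$4|z|^{-2}$ is complete and Vaisman, with $\omega=-d\log|z|^2$. The scalar
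action of $S^1$ admits the momentum map $\mu=2(|z|^{-2}-1)$. The reduction is
$\C\mathbb P^{n-1}$, on which every closed $1$-form has a zero. Here
$v=2|z|^{-2}$ still solves $v=B(v)$, but has no extrema.
\end{ex}

\section{Vaisman presentations and Sasakian reduction}\label{sasakian}

In \cite{GOPP} the Theorem comes with a description of the quotient by cones,
which we now recover. Let $M$ be compact and let $(K,\Gamma)$ be a
{\em presentation} of $M$: a connected Galois covering $p\colon K\to M$ with
group $\Gamma$, together with a K\"ahler metric $g_K$ conformal to $p^*g$. It
is {\em maximal} if $K$ is simply connected, and {\em minimal} if the only
isometry in $\Gamma$ is the identity. Tensors lifted to $K$ keep their names.

We recall why $K$ is a cone, a fact which goes back to \cite{Vai}. Write
$g_K=\frac14r^2g$ with $r>0$. Since $r^2\Omega$ is closed,
$\omega=-2\,dr/r$. The field $R=-2B$ is complete, preserves $g$ and $J$, is
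orthogonal to the level sets of $r$, and satisfies $R(r)=r$. Its flow
therefore identifies $K$ with
\[
\cone{W}=(W\times\R^+,\ dr^2+r^2g_W),\qquad W=\{r=1\},
\]
and $R$ with $r\partial_r$. So $W$ is Sasakian, with contact form
$\eta=g_K(JR,\cdot)|_{TW}=-\frac12\,i_B\Omega|_{TW}$.

\begin{re}
By Proposition~\ref{rigid}, any lift to $K$ of an element of $\aut{M}$
preserves $g$, $J$, $R$ and $dr/r$. Hence it has the form
$(x,r)\mapsto(\psi(x),\rho r)$, with $\rho$ constant and $\psi$ a Sasakian
automorphism. This is \cite[Theorem~5.4]{GOPP}.
\end{re}

An element of $\aut{M}$ is called a {\em Vaisman automorphism} if it lifts to
a map $\psi\times\Id$ on some presentation, and hence on the maximal one. For
a connected Lie subgroup $G\subset\aut{M}$, let $G'$ be the connected group
of transformations of $K$ generated by the lifts of the fields in $\g$. It
commutes with $\Gamma$, and covers $G$ with kernel $\Gamma\cap G'$. When $G'$
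acts on $W$, the Sasakian reduction \cite{GO} is
\[
W\rid G'=N_W/G',\qquad
N_W=\{x\in W:\ \eta_x(X)=0\ \text{ for all }X\in\g\}.
\]
Applied to the maximal and the minimal presentation, the following statement
is \cite[Theorem~5.5]{GOPP}. We do not claim that $W\rid G'$ is connected.

\begin{te}\label{sasred}
Let $M$ be a compact Vaisman manifold. A connected Lie subgroup
$G\subset\aut{M}$ is twisted Hamiltonian exactly when it consists of Vaisman
automorphisms. In this case, under the hypotheses of
Definition~\ref{defred},
\[
M\rid G=\cone{W\rid G'}\Big/\frac{\Gamma}{\Gamma\cap G'}\,,
\]
and $\Gamma\cap G'$ is trivial if the presentation is minimal.
\end{te}

\begin{D}
If $G$ is twisted Hamiltonian, then $G'$ preserves $g$, $J$, $R$ and $r$ by
Proposition~\ref{key}. So its elements have the form $\psi\times\Id$. They
are isometries of $g_K$, which also proves the last assertion.

Conversely, let $G$ consist of Vaisman automorphisms, and take $K$ maximal.
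Each $X\in\g$ preserves $\omega$, so $\omega(X)$ is a constant $c$, and the
lifted flow of $X$ at time $t$ multiplies $r$ by $e^{-ct/2}$. This map
differs from a lift preserving $r$ by an element of the countable group
$\Gamma$, whence $c=0$. The form $\alpha=i_B\Omega$ is $G$-invariant, and
\[
0=\Lie_B\Omega=d\alpha+\Omega-\omega\wedge\alpha .
\]
Contracting with $X$ gives $i_X\Omega=d(\alpha(X))-\alpha(X)\,\omega$. So
$\mu^X=\alpha(X)$ defines an equivariant momentum map.

We turn to the quotient, for an arbitrary presentation. By
Proposition~\ref{key} and \eqref{formula}, the lift of $\mu^X$ is independent
of $r$ and equals $-2\eta(X)$ on $W$. Thus $N_W$ is a regular level set and
$p^{-1}(N)=N_W\times\R^+$. The lifts of the elements of $G$ form the Lie
group $\Gamma G'$, whose identity component is $G'$. Sections of $\pi$ over
small balls lift to $K$, so $p^{-1}(N)\to N/G$ is a principal
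$\Gamma G'$-bundle. Consequently $G'$ acts freely and properly on $N_W$, and
\[
p^{-1}(N)/G'=(W\rid G')\times\R^+
\]
is a Galois covering of $M\rid G$ with group $\Gamma/(\Gamma\cap G')$. The
metric which $g_K$ induces on it is the cone metric over $W\rid G'$. It also
equals $\frac14r^2\bar g$, which is K\"ahler because $\bar\omega$ lifts to
$-2\,dr/r$.
\end{D}

\end{document}
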